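\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\title{Small rigid disk in a viscous incompressible fluid:\\ an elementary proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

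\begin{abstract}
Lacave and Takahashi proved that, for small data, a planar viscous flow carrying a disk of fixed density and radius $\e$ converges as $\e\to0$ to the Navier-Stokes flow in $\R^2$. We give a short proof, valid for data of any size.

Near the disk, we replace the stream function of a test function by its tangent plane. The energy inequality then shows that the velocity solves the Navier-Stokes equations up to an error $O(\sqrt\e)$, and this single estimate yields both the compactness and the limit equation.
\end{abstract}

\section{Introduction}

This note concerns the effect on a viscous fluid of a freely moving disk whose radius goes to zero. We begin with the equations and the notion of solution.

\subsection{The fluid-solid system}

At time $t$, the solid is the disk $\cS^\e(t)=\overline{B(h^\e(t),\e)}$, which has turned by an angle $\theta^\e(t)$, and the fluid fills $\cF^\e(t)=\R^2\setminus\cS^\e(t)$. The fluid has density $1$ and viscosity $\nu>0$. The solid has a constant density $\rho_0>0$ which does not depend on $\e$, so that its mass and moment of inertia are $m^\e=\pi\rho_0\e^2$ and $J^\e=\pi\rho_0\e^4/2$. The motion is governed by
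\begin{equation}\label{system}
\begin{gathered}
\partial_t u^\e+(u^\e\cdot\nabla)u^\e=\div\sigma^\e,\qquad \div u^\e=0\qquad\text{in }\cF^\e(t),\\
u^\e=(h^\e)'+(\theta^\e)'(x-h^\e)^\perp\quad\text{on }\partial\cS^\e(t),\qquad u^\e\to0\quad\text{as }|x|\to\infty,\\
m^\e(h^\e)''=-\int_{\partial\cS^\e(t)}\sigma^\e n\,d\gamma,\qquad
J^\e(\theta^\e)''=-\int_{\partial\cS^\e(t)}(x-h^\e)^\perp\cdot\sigma^\e n\,d\gamma,\\
u^\e(0)=u_0^\e,\quad h^\e(0)=h_0,\quad (h^\e)'(0)=\ell_0^\e,\quad\theta^\e(0)=0,\quad(\theta^\e)'(0)=r_0^\e .
\end{gathered}
\end{equation}
Here $x^\perp=(-x_2,x_1)$, $n$ is the unit normal pointing out of the fluid, $\sigma^\e=2\nu D(u^\e)-p^\e I_2$, and $D(u)$ is the symmetric part of $\nabla u=(\partial_ju_i)_{i,j}$. The data satisfy
\begin{equation}\label{compat}
u_0^\e\in L^2(\cF^\e(0)),\qquad\div u_0^\e=0,\qquad u_0^\e\cdot n=\ell_0^\e\cdot n\quad\text{on }\partial\cS^\e(0).
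\end{equation}
We regard $u_0^\e$ and $u^\e$ as fields on the whole plane, equal in the disk to the velocity of the solid. Likewise, $\rho^\e(t,x)$ equals $\rho_0$ in $\cS^\e(t)$ and $1$ in $\cF^\e(t)$.

Let $V$ be the space of divergence free fields in $C_c^\infty(\R^2)$. Its closures $\cH$ in $L^2(\R^2)$ and $\cV$ in $H^1(\R^2)$ consist of all the divergence free fields of these spaces. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\R^2)$, for vectors as well as for matrices.

\begin{Definition}\label{def:weak}
A weak solution of \eqref{system} is a triple $(u^\e,h^\e,\theta^\e)$ such that, for all $T>0$, the functions $h^\e,\theta^\e$ are absolutely continuous on $[0,T]$ and start from $h_0$ and $0$, the field $u^\e$ belongs to $L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$,
\begin{equation}\label{rigid}
u^\e(t,x)=(h^\e)'(t)+(\theta^\e)'(t)(x-h^\e(t))^\perp\quad\text{in }\cS^\e(t),
\end{equation}
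and
\begin{equation}\label{weak}
-\int_0^T\big(\rho^\e u^\e,\partial_t\varphi+(u^\e\cdot\nabla)\varphi\big)\,dt+2\nu\int_0^T\big(D(u^\e),D(\varphi)\big)\,dt=\big(\rho^\e(0)u_0^\e,\varphi(0)\big)
\end{equation}
whenever $\varphi\in C^1_c([0,T);\cV)$ satisfies $D(\varphi(t))=0$ in $\cS^\e(t)$ for all $t$.
\end{Definition}

We take for granted the two well-posedness results which give a meaning to the problem. First, for fixed $\e$ and under \eqref{compat}, there is a unique weak solution, and it satisfies
\begin{equation}\label{energy}
\int_{\R^2}\rho^\e(t)|u^\e(t)|^2\,dx+4\nu\int_0^t\!\!\int_{\R^2}|D(u^\e)|^2\,dx\,ds\leq\int_{\R^2}\rho^\e(0)|u_0^\e|^2\,dx\quad\text{for a.e. }t>0
\end{equation}
(Takahashi and Tucsnak \cite{TT}; see also \cite[Theorem 1]{HI}). Second, for $u_0\in\cH$ and $T>0$, there is exactly one $u\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$ such that
\begin{equation}\label{NS}
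-\int_0^T\big(u,\partial_t\varphi+(u\cdot\nabla)\varphi\big)\,dt+\nu\int_0^T(\nabla u,\nabla\varphi)\,dt=(u_0,\varphi(0))\quad\text{for all }\varphi\in C^1_c([0,T);\cV)
\end{equation}
(Leray, Lions and Prodi; see \cite{LP,Lions}). This is the weak solution of the Navier-Stokes equations in $\R^2$ with initial value $u_0$.

\subsection{The massless limit}

The limit $\e\to0$ was studied for a fixed obstacle by Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILL}. For a moving disk, the new difficulty is that the mass vanishes, so that \eqref{energy} only bounds the speed of the disk by $C/\e$. Lacave and Takahashi \cite{LT} obtain, for small data, a bound independent of $\e$ from the semigroup estimates of \cite{EHL} and a fixed point argument. They then extract a limit trajectory, cut off the test functions around it with the Bogovski\u{\i} operator, and treat the convective term by local Helmholtz decompositions. He and Su \cite{HS} adapted this strategy to dimension three.

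Later works do without a limit trajectory. He and Iftimie \cite{HI} apply a logarithmic cutoff to the stream function of the test function. They need $\e|(h^\e)'|\to0$, which they get by letting the density tend to infinity. The closest work to ours is that of Feireisl, Roy and Zarnescu \cite{FRZ}, who treat bounded densities, large data and many bodies. Their idea, which goes back to \cite{FRZc} and which we borrow, is to make the test function \emph{constant} on the solid instead of zero. They implement it by a restriction operator built on the Bogovski\u{\i} operator of an annulus, and they combine it with a bound on the solid velocity derived from the dissipation. A similar operator is used by Bravin and Ne\v{c}asov\'a \cite{BN2}, and much larger clouds of balls are handled in \cite{BFRZ}.

Our purpose is to give an elementary proof of the following statement.

\begin{Theorem}\label{main}
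Fix $\rho_0>0$. Let the data $(u_0^\e,\ell_0^\e,r_0^\e)$ satisfy \eqref{compat}, and suppose that $u_0^\e\rightharpoonup u_0$ in $L^2(\R^2)$ as $\e\to0$. Then, for every $T>0$,
\[
u^\e\overset{*}{\rightharpoonup}u\quad\text{in}\quad L^\infty(0,T;L^2(\R^2))\cap L^2(0,T;H^1(\R^2)),
\]
where $u$ is the solution of \eqref{NS}. The convergence is strong in $L^2((0,T)\times K)$ for every compact set $K\subset\R^2$.
\end{Theorem}

\begin{Remark}
This contains the main theorem of \cite{LT}, where it is also assumed that $\e|\ell_0^\e|$, $\e^2|r_0^\e|$ and $\|u_0^\e\|_{L^2(\cF^\e(0))}$ lie below a threshold $\lambda_0$. That smallness can be dropped is not new: see \cite{FRZ}, where the data converge strongly.
\end{Remark}

The proof needs no semigroup, no Bogovski\u{\i} operator, no logarithmic cutoff and no compactness theorem of Aubin-Lions or Arzel\`a-Ascoli type. It also needs no improvement of the bound $|(h^\e)'|\leq C/\e$. The test function is given by a formula and estimated pointwise by Taylor's theorem. Its time derivative is $O(1/\e)$, but is supported in a space-time tube of volume $O(\e^2)$. Against a velocity bounded in $L^4$, it therefore contributes only $\e^{-1}(\e^2)^{3/4}=\sqrt\e$.

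\subsection{Plan of the paper}

Section~\ref{sec:est} lists the consequences of the energy inequality. In Section~\ref{sec:proof} we define the test functions, deduce an approximate equation and let $\e\to0$. Section~\ref{sec:final} comments on the scope of the argument.

\section{Uniform estimates}\label{sec:est}

Fix $T>0$ and set $Q=(0,T)\times\R^2$. It suffices to prove Theorem~\ref{main} along an arbitrary sequence $\e\to0$, and along such a sequence $(u_0^\e)$ is bounded in $\cH$. The letter $C$ denotes constants independent of $\e$ and $t$.

For $v,w\in\cV$, an integration by parts gives
\begin{equation}\label{korn}
2\big(D(v),D(w)\big)=(\nabla v,\nabla w).
\end{equation}
Since $\rho^\e$ takes only the values $1$ and $\rho_0$, the energy inequality \eqref{energy} and Ladyzhenskaya's inequality $\|f\|_{L^4}^2\leq C\|f\|_{L^2}\|\nabla f\|_{L^2}$ yield
\begin{equation}\label{bounds}
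\|u^\e\|_{L^\infty(0,T;L^2)}+\|\nabla u^\e\|_{L^2(Q)}+\|u^\e\|_{L^4(Q)}\leq C .
\end{equation}
In particular,
\begin{equation}\label{flux}
F^\e:=u^\e\otimes u^\e-\nu\nabla u^\e\quad\text{is bounded in }L^2(Q).
\end{equation}
Finally, by \eqref{rigid}, $(h^\e)'(t)$ is the mean value of $u^\e(t)$ on the disk, whence
\begin{equation}\label{speed}
|(h^\e)'(t)|\leq\frac{\|u^\e(t)\|_{L^2}}{\sqrt\pi\,\e}\leq\frac C\e\quad\text{for a.e. }t\in(0,T).
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

From now on, $C$ may also depend on a time-independent test function $\varphi\in V$.

\subsection{Freezing a test function near a point}

\begin{Lemma}\label{lem:w}
Let $\varphi\in V$. There is a smooth field $w^\e(a,x)$, defined for $(a,x)\in\R^2\times\R^2$ and divergence free in $x$, such that
\begin{gather}
w^\e(a,x)=\varphi(x)-\varphi(a)\quad\text{if }|x-a|\leq2\e,\qquad w^\e(a,x)=0\quad\text{if }|x-a|\geq3\e,\label{w1}\\
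|w^\e|\leq C\e,\qquad|\nabla_xw^\e|+|\nabla_aw^\e|\leq C.\label{w2}
\end{gather}
\end{Lemma}

\begin{proof}
Write $\varphi=\nabla^\perp\psi$, where $\psi$ is smooth and $\nabla^2\psi$ is bounded. Choose $\chi\in C_c^\infty(B(0,3))$ equal to $1$ on $B(0,2)$, and put
\[
w^\e(a,x)=\nabla_x^\perp\Big[\chi\Big(\frac{x-a}\e\Big)R(a,x)\Big],\qquad R(a,x)=\psi(x)-\psi(a)-\nabla\psi(a)\cdot(x-a).
\]
This field is divergence free in $x$, and \eqref{w1} holds because $\nabla_x^\perp R=\varphi(x)-\varphi(a)$. We have $|R|\leq C|x-a|^2$ by Taylor's theorem, and
\[
\nabla_xR=\nabla\psi(x)-\nabla\psi(a),\quad\nabla_aR=-\nabla^2\psi(a)(x-a),\quad\nabla_x^2R=\nabla^2\psi(x),\quad\nabla_a\nabla_xR=-\nabla^2\psi(a).
\]
So, for $|x-a|\leq3\e$, the function $R$ is $O(\e^2)$, its first derivatives are $O(\e)$, and the second derivatives just listed are $O(1)$. Each derivative of the cutoff costs a factor $1/\e$, and \eqref{w2} follows from the Leibniz rule.
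\end{proof}

\subsection{An approximate equation in the whole plane}

\begin{Proposition}\label{prop:key}
For every $\varphi\in V$ and a.e. $t\in(0,T)$,
\begin{equation}\label{key}
\Big|(u^\e(t),\varphi)-(u_0^\e,\varphi)-\int_0^t(F^\e,\nabla\varphi)\,ds\Big|\leq C\sqrt\e .
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{speed}, mollifying $h^\e$ gives a smooth path $a$ with $|a-h^\e|\leq\e$ and $|a'|\leq C/\e$ on $[0,T]$. Set
\[
\varphi^\e(t,x)=\varphi(x)-w^\e(a(t),x),\qquad B_t=B(a(t),3\e).
\]
The field $\varphi^\e$ is smooth, compactly supported and divergence free. By \eqref{w1}, it equals the constant $\varphi(a(t))$ on $\cS^\e(t)\subset\overline{B(a(t),2\e)}$. Hence $\zeta(t)\varphi^\e(t,x)$ is admissible in \eqref{weak} for all $\zeta\in C^1_c([0,T))$. Using \eqref{korn} and $\rho^\e\nabla\varphi^\e=\nabla\varphi^\e$, we obtain for a.e. $t$
\begin{equation}\label{exact}
\big(u^\e(t),\rho^\e(t)\varphi^\e(t)\big)-\big(u_0^\e,\rho^\e(0)\varphi^\e(0)\big)-\int_0^t(F^\e,\nabla\varphi^\e)\,ds=\int_0^t(u^\e,\rho^\e\partial_t\varphi^\e)\,ds .
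\end{equation}
By Lemma~\ref{lem:w}, the three functions
\[
\rho^\e\varphi^\e-\varphi,\qquad\nabla\varphi^\e-\nabla\varphi,\qquad\e\rho^\e\partial_t\varphi^\e=-\e\rho^\e\,(a'\cdot\nabla_a)w^\e
\]
are bounded by $C$ and vanish outside the tube $\Sigma=\{(s,x):0\leq s\leq T,\ x\in B_s\}$. Comparing with \eqref{exact}, we see that the left-hand side of \eqref{key} is at most
\[
C\int_{B_t}|u^\e(t)|\,dx+C\int_{B_0}|u_0^\e|\,dx+C\iint_\Sigma|F^\e|\,dx\,ds+\frac C\e\iint_\Sigma|u^\e|\,dx\,ds .
\]
Now $|B_t|=9\pi\e^2$ and $|\Sigma|=9\pi T\e^2$. By the Cauchy-Schwarz inequality, \eqref{bounds} and \eqref{flux}, the first three terms are $O(\e)$. By H\"older's inequality, the last one is at most $C\e^{-1}|\Sigma|^{3/4}\|u^\e\|_{L^4(Q)}\leq C\sqrt\e$.
\end{proof}

\subsection{Passing to the limit}

The solid plays no further role. We conclude by a variant of Leray's compactness argument \cite{Leray}, in which one takes a weak limit of the quadratic term first and identifies it afterwards.

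\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{bounds} and \eqref{flux}, along a subsequence,
\[
u^\e\overset{*}{\rightharpoonup}u\quad\text{in }L^\infty(0,T;\cH)\cap L^2(0,T;\cV),\qquad F^\e\rightharpoonup F\quad\text{in }L^2(Q).
\]
Let $\varphi\in V$. The functions $t\mapsto\int_0^t(F^\e,\nabla\varphi)\,ds$ are uniformly bounded and converge pointwise. By \eqref{key}, $(u^\e(\cdot),\varphi)$ therefore converges strongly in $L^2(0,T)$. Its limit must be its weak limit $(u(\cdot),\varphi)$, and so
\begin{equation}\label{limit}
(u(t),\varphi)=(u_0,\varphi)+\int_0^t(F,\nabla\varphi)\,ds\quad\text{for a.e. }t .
\end{equation}

\emph{Strong convergence.} Let $z^\e=u^\e-u$. We have just seen that
\begin{equation}\label{zphi}
\|(z^\e(\cdot),\varphi)\|_{L^2(0,T)}\to0
\end{equation}
for $\varphi\in V$. As $z^\e$ is bounded in $L^2(0,T;\cH)$, this extends by density to $\varphi\in\cH$. It is trivial for $\varphi\perp\cH$, so it holds for every vector field $\varphi\in L^2(\R^2)$.

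For $\delta>0$, let $A_\delta f(x)$ be the mean value of $f$ on $B(x,\delta)$. Each component of $A_\delta z^\e(t,x)$ is the scalar product of $z^\e(t)$ with a fixed field of $L^2$ norm $(\pi\delta^2)^{-1/2}$. Thus $\|A_\delta z^\e(\cdot,x)\|_{L^2(0,T)}$ is bounded by $C/\delta$ and, by \eqref{zphi}, tends to $0$ for every $x$. By dominated convergence, $A_\delta z^\e\to0$ in $L^2((0,T)\times K)$ for every compact set $K$. Moreover, averaging the inequality $\|f-f(\cdot+y)\|_{L^2}\leq|y|\,\|\nabla f\|_{L^2}$ over $|y|<\delta$ gives
\[
\|z^\e-A_\delta z^\e\|_{L^2(Q)}\leq\delta\|\nabla z^\e\|_{L^2(Q)}\leq C\delta .
\]
Hence $\limsup_{\e\to0}\|z^\e\|_{L^2((0,T)\times K)}\leq C\delta$ for all $\delta>0$, that is, $u^\e\to u$ in $L^2((0,T)\times K)$.

\emph{The limit equation.} It follows that $u^\e\otimes u^\e\to u\otimes u$ in $L^1_{\rm loc}(Q)$, and therefore $F=u\otimes u-\nu\nabla u$. Since $F\in L^2(Q)$ and $V$ is dense in $\cV$, identity \eqref{limit} says that $u\in H^1(0,T;\cV')$, with $u(0)=u_0$ and $\langle\partial_tu,\varphi\rangle=(F,\nabla\varphi)$ for $\varphi\in\cV$. Integrating by parts in time against an element of $C^1_c([0,T);\cV)$ gives \eqref{NS}. The solution of \eqref{NS} is unique, so the limit does not depend on the subsequence, and the whole family converges.
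\end{proof}

\section{Final remarks and comments}\label{sec:final}

\subsection{The test function}

The field $\varphi-w^\e(a,\cdot)$ is the sum of two known objects. With $\chi_\e(x)=\chi((x-a)/\e)$, it equals
\[
\nabla^\perp\big[(1-\chi_\e)(\psi-\psi(a))\big]+\nabla^\perp\big[\chi_\e\,\nabla\psi(a)\cdot(x-a)\big].
\]
Up to the choice of the cutoff, the first term is the truncation of He and Iftimie \cite{HI}, and the second is the divergence free extension of a constant vector used by Bravin and Ne\v{c}asov\'a \cite{BN1}, applied to $\varphi(a)$. Each term has in general a gradient of size $1/\e$. These singularities cancel in the sum, which is why the sum can take the place of the restriction operator of \cite{FRZ}.

\subsection{The shape and the trajectory of the solid}

The geometry enters only through the inclusion $\cS^\e(t)\subset\overline{B(h^\e(t),\e)}$ and the bound \eqref{speed}. Both remain true for a homogeneous solid of initial shape $h_0+\e\cS$, where $\cS\subset\overline{B(0,1)}$ is a smooth compact set of positive area with center of mass $0$. The proof applies unchanged to the weak solutions of that problem which satisfy \eqref{energy}.

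Our argument does not locate the solid in the limit. The method of \cite{LT} shows in addition that, for small data, a subsequence of $(h^\e)$ converges uniformly. This by-product is not part of their main theorem, and we do not recover it. For smooth limit flows and well-prepared data, the limit trajectory is identified in \cite{BN2,BFRZ}.

\end{document}
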